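\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sG}{\mathsf{G}}
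\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bX}{\bm{X}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathrm{MF}}
\newcommand{\dis}{\mathrm{disp}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}

\title[MFGC with private information]{Quantitative convergence for Mean Field Games of controls with private information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the convergence problem for Mean Field Games of Controls whose costs depend on a state of the world that no player observes. Each of $N$ players receives one noisy signal about this state and watches the positions of the others. For non-separable data which are displacement monotone or Lasry--Lions monotone, we prove that the mean square distance from \emph{every} closed-loop $\eps$-Nash equilibrium to the equilibrium of the mean field game \emph{in which the state is known to all} is at most $C(\sqrt{\log N/N}+\sqrt\eps)$. There are finitely many states and signals, and the conditional laws of the signal are assumed to be linearly independent. We show that this condition is necessary, that the exponent $1/2$ is optimal, and that open-loop equilibria can have a different limit. The main step uses no monotonicity: in equilibrium, the average player would gain almost nothing by being told the state. A publicly observed common noise is allowed.
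\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper identifies the mean field limit of closed-loop Nash equilibria when the players have private information about their common costs, and gives the rate at which this limit is reached.

Mean field games (MFGs), which go back to Lasry and Lions \cite{LL07} and to Huang, Malham\'e and Caines \cite{HMC06}, rest on a hypothesis of rational expectations: each agent knows the costs and correctly anticipates the population. The convergence problem asks whether such a model can be derived from a game with $N$ players. For Mean Field Games of Controls (MFGC), Jackson and M\'esz\'aros \cite{JM25} proved that, under displacement monotonicity, open-loop and closed-loop equilibria converge to the same limit. In their theorem, as in the rest of the closed-loop convergence theory, the $N$ players already share all information. This leaves out a basic situation in the markets that MFGC describe, where each agent knows a little and must infer the rest from what the others do.

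In that situation a player who acts on a signal discloses it, and may choose an action in order to mislead. There is also a circularity, familiar from \cite{GS80}: if positions reveal the state, then nobody has a reason to use a private signal, and then positions reveal nothing. We show that these effects slow convergence down but do not prevent it, provided the signals satisfy a rank condition. Rational expectations are thus obtained as a conclusion.

\subsection{Mean Field Games of Controls with private information}

Fix $T>0$, $\sigma_0\ge0$, an initial law $m$ on $\R^d$, and the action set $A=\{a\in\R^d:|a|\le R\}$. Let $\Theta$ be a finite set of states with a prior $\pi$ of full support, and let $\cS$ be a finite set of signals. For each $\theta\in\Theta$ we are given a probability $q(\cdot|\theta)$ on $\cS$, with
\[
q_*:=\min_{s,\theta}q(s|\theta)>0 .
\]
The costs are functions
\[
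L:\R^d\times\R^d\times\cP_2(\R^{2d})\times\Theta\to\R,\qquad G:\R^d\times\cP_2(\R^d)\times\Theta\to\R .
\]
We write $m^N_{\bm x,\bm a}$ for the empirical measure of the points $(x^j,a^j)$, and $m^{N,-i}_{\bm x,\bm a}$ for that of the points with $j\neq i$. The first marginal of $\mu$ is $\mu^x$.

\medskip
\noindent\textbf{The closed-loop $N$-player game.} Nature draws $\vartheta\sim\pi$ and then signals $S^1,\dots,S^N$, which are i.i.d.\ with law $q(\cdot|\vartheta)$ given $\vartheta$. The positions follow
\begin{equation}\label{dyn}
dX^i_t=\alpha^i_t\,dt+dW^i_t+\sigma_0\,dW^0_t,\qquad X^i_0=\xi^i,
\end{equation}
where the $\xi^i$ are i.i.d.\ with law $m$ and the $W^i$ are independent Brownian motions, all independent of the state and the signals. The \emph{public filtration} $\bbG$ is generated by $\bX=(X^1,\dots,X^N)$ and $W^0$. Player $i$ observes $\bbG$ and $S^i$. The state, the other signals, the other controls and the running costs are not observed.

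A \emph{strategy} of player $i$ is therefore a family $(\alpha^{i,s})_{s\in\cS}$ of $A$-valued progressive functionals of $(\bX,W^0)$, and the control used is $\alpha^i=\alpha^{i,S^i}$. Strategies may depend on the whole past, and need no regularity or symmetry. Equation \eqref{dyn} is solved weakly, as in Subsection \ref{sub.setup}. Player $i$ minimizes
\[
\cJ^i(\balpha)=\E\bigg[\int_0^TL\big(X^i_t,\alpha^i_t,m^{N,-i}_{\bX_t,\balpha_t},\vartheta\big)dt+G\big(X^i_T,m^{N,-i}_{\bX_T},\vartheta\big)\bigg].
\]
A profile $\balpha$ is a \emph{closed-loop $\eps$-Nash equilibrium} if no player can lower this cost by more than $\eps$ through a change of strategy.

\medskip
\noindent\textbf{Informed deviations.} Fix a profile $\balpha$. Let $\cA^i$ be the set of $A$-valued processes which are progressive for $\bbH^i:=\bbG\vee\sigma(\vartheta,S^i)$. These are the controls of a player who has been told $\vartheta$. For $\beta\in\cA^i$, let $\bP^{i,\beta}$ be the law of the game when player $i$ uses $\beta$ and the others keep their strategies. For $\beta,\beta'\in\cA^i$, put $X'_t=X^i_t+\int_0^t(\beta'_r-\beta_r)dr$ and
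\begin{equation}\label{informed}
\cJ^i(\beta,\beta')=\E^{i,\beta}\bigg[\int_0^TL\big(X'_t,\beta'_t,m^{N,-i}_{\bX_t,\balpha_t},\vartheta\big)dt+G\big(X'_T,m^{N,-i}_{\bX_T},\vartheta\big)\bigg].
\end{equation}
Thus $\cJ^i(\beta,\beta)$ is the cost of an informed deviation to which the others react, and $\cJ^i(\alpha^i,\beta')$ is the cost of one to which they do not.

\medskip
\noindent\textbf{The mean field game.} The limit model has complete information. For $\theta\in\Theta$ and a flow $\mu$ adapted to $W^0$, a representative player chooses an $A$-valued control, progressive for the filtration of $(\xi,W,W^0)$, to minimize
\[
\E\bigg[\int_0^TL(X_t,\alpha_t,\mu_t,\theta)dt+G(X_T,\mu^x_T,\theta)\bigg],\qquad X_t=\xi+\int_0^t\alpha_r\,dr+W_t+\sigma_0W^0_t,\quad \xi\sim m .
\]
A \emph{mean field equilibrium} (MFE) is a flow $\mu^\theta$ such that $\mu^\theta_t=\cL(X_t,\alpha_t\,|\,W^0)$ for an optimal $\alpha$. Given an MFE for each $\theta$, we denote by $(X^{\mf,i},\alpha^{\mf,i})$ the equilibrium pair for $\theta=\vartheta$, evaluated at the noises $(\xi^i,W^i,W^0)$ of player $i$.

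\subsection{The main convergence result}

There are three hypotheses, on the regularity of the costs, on the signals, and on monotonicity.

\begin{assumption}\label{ass.reg}
The law $m$ has finite moments of all orders, and there is $\kappa\ge1$ with $R\ge\kappa^2(T+2)$ such that the following hold for each $\theta$.
\begin{enumerate}
\item[(i)] $L$ and $G$ are smooth in $(x,a)$, each derivative of order at least two is bounded uniformly in all variables, and
\[
D_{aa}L\ge\kappa^{-1}I,\qquad |D_xL|\le\kappa,\qquad |D_xG|\le\kappa,\qquad |D_aL(x,0,\mu,\theta)|\le\kappa .
\]
\item[(ii)] $L(x,0,\mu,\theta)$, $G$, $D_xL$, $D_aL$ and $D_xG$ are Lipschitz in the measure for the $1$-Wasserstein distance $\bd_1$, uniformly in the other variables.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass.sig}
The vectors $q(\cdot|\theta)\in\R^{\cS}$, $\theta\in\Theta$, are linearly independent.
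\end{assumption}

\begin{assumption}\label{ass.mon}
One of the following holds. We omit $\theta$, which is arbitrary.
\begin{enumerate}
\item[(D)] There are $C_{L,a}>0$ and $C_{L,x},C_G\ge0$, with $C_{\dis}:=C_{L,a}-TC_G-\frac{T^2}2C_{L,x}>0$, such that for all square-integrable $Z=(X,\alpha)$ and $\ov Z=(\ov X,\ov\alpha)$,
\begin{align*}
\E\big[\big(D_{(x,a)}L(Z,\cL(Z))-D_{(x,a)}L(\ov Z,\cL(\ov Z))\big)\cdot(Z-\ov Z)\big]&\ge C_{L,a}\E|\alpha-\ov\alpha|^2-C_{L,x}\E|X-\ov X|^2,\\
\E\big[\big(D_xG(X,\cL(X))-D_xG(\ov X,\cL(\ov X))\big)\cdot(X-\ov X)\big]&\ge-C_G\E|X-\ov X|^2 .
\end{align*}
Moreover $D_xL$, $D_aL$ and $D_xG$ have flat derivatives in the measure which are Lipschitz in all variables (for $\bd_1$ in the measure).
\item[(LL)] An MFE exists, and for all measures $\mu,\mu'$ and $\nu,\nu'$,
\[
\int\big(L(\cdot,\mu)-L(\cdot,\mu')\big)d(\mu-\mu')\ge0,\qquad\int\big(G(\cdot,\nu)-G(\cdot,\nu')\big)d(\nu-\nu')\ge0 .
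\]
\end{enumerate}
\end{assumption}

\begin{remark}
The inequalities in (D) are those of \cite{JM25}, and they imply that an MFE exists (Proposition \ref{prop.mfe}). Adapting an example from that paper, one can take $G=0$ and
\[
L=\tfrac12|a|^2-y(\theta)\cdot a+\int w(x-x',a-a',\theta)\,\mu(dx',da'),
\]
where $w$ is smooth, convex and even, with bounded derivatives of every positive order. Here $y(\theta)$ plays the role of the unknown value of a traded asset. Assumption \ref{ass.sig} holds for generic $q$ when $|\cS|\ge|\Theta|$. With two states it only says that the signal is informative.
\end{remark}

For $N\ge2$ and $\eps\in[0,1]$, set
\[
r(N,\eps):=\sqrt{\frac{\log N}N}+\sqrt\eps .
\]

\begin{theorem}\label{thm.main}
Let Assumptions \ref{ass.reg}, \ref{ass.sig} and \ref{ass.mon} hold. There is a constant $C$, independent of $N$ and $\eps$, such that every closed-loop $\eps$-Nash equilibrium satisfies
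\[
\frac1N\sum_{i=1}^N\E\bigg[\sup_{0\le t\le T}\big|X^i_t-X^{\mf,i}_t\big|^2+\int_0^T\big|\alpha^i_t-\alpha^{\mf,i}_t\big|^2dt\bigg]\le C\,r(N,\eps).
\]
\end{theorem}

We do not assume that the MFE determines $\theta$. The players need not learn the state, but they learn everything about it that affects their decisions, by the time it does. This is the content of the next theorem, which needs no monotonicity.

\begin{theorem}\label{thm.expost}
Let Assumptions \ref{ass.reg} and \ref{ass.sig} hold. There is a constant $C$, independent of $N$ and $\eps$, such that every closed-loop $\eps$-Nash equilibrium satisfies
\[
\frac1N\sum_{i=1}^N\Big(\cJ^i(\balpha)-\inf_{\beta,\beta'\in\cA^i}\cJ^i(\beta,\beta')\Big)\le C\,r(N,\eps).
\]
\end{theorem}

Equilibria to which these theorems apply exist.

\begin{proposition}\label{prop.exist}
Let Assumptions \ref{ass.reg} and \ref{ass.sig} hold, and suppose that there is an MFE for each $\theta$. Then there are closed-loop $\eps_N$-Nash equilibria with $\eps_N\to0$.
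\end{proposition}

Finally, the rank condition, the closed-loop information structure and the exponent are all essential. To see this, let $R\ge T+2$ and consider
\begin{equation}\label{example}
L=\tfrac12|a-y(\theta)|^2,\qquad G=0,\qquad\text{where } |y(\theta)|\le1 .
\end{equation}
These costs satisfy Assumption \ref{ass.reg}(i)--(ii), (D) and (LL), and $\alpha^{\mf,i}=y(\vartheta)$.

\begin{theorem}\label{thm.sharp}
Consider the costs \eqref{example}.
\begin{enumerate}
\item[(a)] If Assumption \ref{ass.sig} fails, then there is $y\not\equiv0$ for which $\balpha\equiv0$ is an exact closed-loop Nash equilibrium for every $N$.
\item[(b)] In the open-loop game, where $\alpha^i$ is adapted to $S^i$, $(\xi^j,W^j)_{j\ge1}$ and $W^0$, the unique equilibrium is $\alpha^i=\E[y(\vartheta)|S^i]$. It does not converge to $y(\vartheta)$ unless $y$ is constant.
\item[(c)] Let $d=1$, $\Theta=\cS=\{0,1\}$, $\pi$ uniform, $q(\theta|\theta)=3/4$ and $y(\theta)=\theta$. For each $K\ge0$ there is $c_K>0$ such that every closed-loop $K/N$-Nash equilibrium satisfies
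\[
\E\int_0^T\big|\alpha^i_t-\alpha^{\mf,i}_t\big|^2dt\ge c_KN^{-1/2},\qquad i=1,\dots,N .
\]
If $K$ is large enough, such equilibria exist for every $N\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) applies to any binary signal about three states, even when the pooled signals would identify the state. Part (c) shows that Theorem \ref{thm.main} is sharp up to the factor $\sqrt{\log N}$. We do not know whether this factor can be removed, and we do not prove that exact equilibria exist in general. Our data are smoother than those of \cite{JM25} and are Lipschitz in $x$, and our actions are bounded. The lower bound on $R$ ensures that the constraint does not bind for an informed player.
\end{remark}

\subsection{Context and related literature}

\noindent\textbf{The convergence problem.} Quantitative convergence of closed-loop equilibria was first obtained from the master equation in \cite{CDLL19}. A second approach compares closed-loop with open-loop equilibria through estimates on the Nash system \cite{CJR25}. It was carried out for MFGC in \cite{JM25}, and the master equation for monotone MFGC is solved in \cite{JM26}. Without monotonicity, limit points of closed-loop equilibria are described in \cite{Lac20,LLF23}, and in \cite{Dje23} for separable interactions through the controls. None of these works has private information. MFGs with partial information, or with agents who must form their own forecasts, are studied for instance in \cite{SC19,CJ20,Ber22,MR25}. There the information available in the limit model is prescribed, whereas here it is produced by the equilibrium.

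\medskip
\noindent\textbf{Aggregation of information.} Fully revealing rational expectations equilibria go back to Radner \cite{Rad79}, and Reny and Perry \cite{RP06} derive them from a static double auction. Learning from the actions of others can stop when actions are discrete \cite{BHW92}, and this is avoided when actions respond continuously to beliefs \cite{Lee93}. Vives \cite{Viv93} discovered that learning from a noisy average action is slow, in a linear-Gaussian model with myopic agents; see also \cite{AW12}. Theorem \ref{thm.sharp}(c) is an instance of his mechanism. For strategic traders in a market for one security, Ostrovsky \cite{Ost12} proves that information is aggregated by the closing time under a separability condition, whose role is similar to that of Assumption \ref{ass.sig}. Long-run learning in large populations is studied in \cite{MMST20}. Theorem \ref{thm.expost} is related to the ex post stability of large games in \cite{Kal04,KS18}.

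To our knowledge, the present results are the first which
\begin{itemize}
\item derive a mean field game from closed-loop equilibria of a differential game with private information;
\item give a nearly optimal rate of information aggregation for all equilibria of a nonlinear dynamic game, with forward-looking players whose costs depend on each other's positions and actions.
\end{itemize}

\subsection{Proof strategy and novelties of our approach}

Only a limited amount can be learned about $\vartheta$. Hence, for most players and most times, the expected action given the public history hardly depends on the state, as long as that state remains plausible (Lemma \ref{lem.info}). If the player were myopic, Assumption \ref{ass.sig} would then force the best action to be nearly the same in all plausible states. This is a quantitative form of a classical argument on common knowledge of aggregates \cite{NBGMP90}.

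The difficulty is that players are not myopic. They distort their actions because of the information they expect to lack later, and these distortions could mask their signals. The main new step is to close this loop. We write the regret of a player, for each value of the signal, as a backward SDE. Its martingale integrand is the distortion, and Lemma \ref{lem.static} bounds its driver \emph{linearly} by the distortions. An a priori estimate for the resulting system then applies on any horizon. The constant in the linear bound must be uniform in what the public has inferred about the player's signal, which can be arbitrarily precise. For this we use a version of the theorem of Stewart \cite{Ste89} and Todd \cite{Tod90} on scaled projections.

Regret is measured against the solution of a stochastic Hamilton--Jacobi equation, in the sense of Peng \cite{Pen92}, which is the same for all players. Its martingale parts along the $N$ individual noises are orthogonal, so few players can influence it. This bounds the gain from manipulation, following the principle that few players can be pivotal \cite{FLP98,Lac20}.

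\subsection{Outline of the paper}
Section \ref{sec.prelim} contains preliminaries. Section \ref{sec.beliefs} analyzes the public beliefs, and Section \ref{sec.value} introduces the value of an informed player. Theorem \ref{thm.expost} is proved in Section \ref{sec.regret}, Theorem \ref{thm.main} and Proposition \ref{prop.exist} in Section \ref{sec.conv}, and Theorem \ref{thm.sharp} in Section \ref{sec.sharp}. Two well-posedness results are proved in the appendix.

\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Notation}
Constants $C,c>0$ depend only on the data, and never on $N$, $\eps$, the player or the strategies. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\mathcal E$ for the stochastic exponential. Let $\sV_k$ be the Hilbert space of functions on $\R^k$ with norm
\[
\|f\|^2=\sum_{|\gamma|\le k+5}\int_{\R^k}|\partial^\gamma f(x)|^2\langle x\rangle^{-2(k+3)}dx ,
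\]
and let $\sV=\sV_d$. This space contains every smooth function which, with its derivatives, grows at most quadratically. The Sobolev embedding on unit balls gives
\begin{equation}\label{sobolev}
|D^jf(x)|\le C\langle x\rangle^{k+3}\|f\|,\qquad 0\le j\le4 .
\end{equation}
In particular, the maps $(f,x)\mapsto f(x)$ and $(f,x)\mapsto Df(x)$ are $C^2$ on $\sV\times\R^d$, with derivatives that are Lipschitz on bounded sets. By the It\^o--Wentzell formula we mean It\^o's formula in Hilbert space \cite[Chapter 4]{DPZ14} applied to these maps.

\subsection{Probabilistic set-up}\label{sub.setup}
Under a reference measure $\bQ$, let $(\vartheta,S^1,\dots,S^N)$ be distributed as above. Independently, let $\xi^1,\dots,\xi^N$ be i.i.d.\ with law $m$, and let $B^1,\dots,B^N,W^0$ be independent Brownian motions. Put
\[
\wh X^j=\xi^j+B^j,\qquad X^j=\wh X^j+\sigma_0W^0,\qquad \bbF=\bbG\vee\sigma(\vartheta,S^1,\dots,S^N).
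\]
All filtrations are augmented. Given a profile $\balpha$ and $\beta\in\cA^i$, define
\[
\ell^{j,s}_t=\mathcal E\Big(\int\alpha^{j,s}\cdot dB^j\Big)_t,\qquad
\frac{d\bP^{i,\beta}}{d\bQ}=\mathcal E\Big(\int\beta\cdot dB^i\Big)_T\prod_{j\ne i}\ell^{j,S^j}_T .
\]
The law of the game is $\bP=\bP^{i,\alpha^i}$, and we set $\bP^\theta=\bP(\,\cdot\,|\,\vartheta=\theta)$. Under $\bP^{i,\beta}$, the processes $W^i=B^i-\int\beta\,dt$, $W^j=B^j-\int\alpha^jdt$ for $j\neq i$, and $W^0$ are independent $\bbF$-Brownian motions.

Since the controls are bounded, the random variables
\[
\sup_t|X^j_t|,\qquad\sup_t|\wh X^j_t|,\qquad\sup_t(\ell^{j,s}_t)^{\pm1},\qquad d\bP^{i,\beta'}/d\bP^{i,\beta}
\]
have moments of every order under $\bP^{i,\beta}$, bounded independently of $N,i,j,\beta,\beta'$. If $K$ is a fixed polynomial in such variables, H\"older's inequality gives
\begin{equation}\label{holder}
\|KF\|_{L^{3/2}(\bP^{i,\beta'})}\le C\|F\|_{L^2(\bP^{i,\beta})}\qquad\text{for every random variable }F .
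\end{equation}
We also have, for all $\bm a\in A^N$,
\begin{equation}\label{loo}
\bd_1\big(m^N_{\bm x,\bm a},m^{N,-i}_{\bm x,\bm a}\big)\le\frac CN\Big(1+|x^i|+\frac1N\sum_j|x^j|\Big).
\end{equation}

On $\cG_T$, the measures $\bP^\theta$ and $\bP^{i,\beta}$ are equivalent to $\bQ$. Hence the martingale representation property holds in $\bbG$ under each of them, with respect to the compensated Brownian motions. For fixed $N$, the mutual densities on $\cG_T$ have finite moments of all orders. Together with \eqref{vbounds} below, this makes all the stochastic integrals that we meet true martingales.

\subsection{An estimate for backward equations}
The next lemma is a special case of the standard $L^p$ estimates \cite{BDHPS03}. Its constant does not depend on the number of Brownian motions in the filtration.

\begin{lemma}\label{lem.bsde}
Let $f$ be an $\R^{\cS}$-valued square-integrable progressive process, let $Y_t=\E_t\int_t^Tf_rdr$ be continuous, and let $Z=d\langle Y,B\rangle/dt$, where $B$ is a Brownian motion. If $|f|\le C_0|Z|+g$ with $g\geq0$, then
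\[
\Big\|\int_0^T|f_t|dt\Big\|_{L^{3/2}}\le C\Big\|\int_0^Tg_t\,dt\Big\|_{L^{3/2}},\qquad C=C(C_0,T,|\cS|).
\]
\end{lemma}

\begin{proof}
Put $\Phi(t)=\|\int_t^T|f_r|dr\|_{L^{3/2}}$. On $[t,T]$, the martingale $r\mapsto\E_r\int_t^Tf$ has integrand $Z$ against $B$. The Burkholder--Davis--Gundy and Doob inequalities give $\|(\int_t^T|Z_r|^2dr)^{1/2}\|_{L^{3/2}}\le C_1\Phi(t)$. Therefore
\[
\Phi(t)\le\Phi(t+\tau)+C_0C_1\sqrt\tau\,\Phi(t)+\Big\|\int_0^Tg_r\,dr\Big\|_{L^{3/2}} .
\]
Choose $\tau$ with $C_0C_1\sqrt\tau\le1/2$ and iterate from $\Phi(T)=0$.
\end{proof}

\section{Analysis of the public beliefs}\label{sec.beliefs}

Fix a profile $\balpha$, and define the $\bbG$-progressive processes
\begin{gather*}
\lambda^{j,\theta}=\sum_sq(s|\theta)\ell^{j,s},\qquad w^{j,\theta}(s)=\frac{q(s|\theta)\ell^{j,s}}{\lambda^{j,\theta}},\qquad b^{j,\theta}=\sum_sw^{j,\theta}(s)\,\alpha^{j,s},\\
p^\theta\propto\pi(\theta)\prod_j\lambda^{j,\theta},\qquad p^{-i,\theta}\propto\pi(\theta)\prod_{j\ne i}\lambda^{j,\theta},\qquad \ov b^j=\sum_\theta p^\theta b^{j,\theta},
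\end{gather*}
where $p$ and $p^{-i}$ are normalized to sum to one over $\theta$. Thus $p$ is the public belief, $p^{-i}$ is the belief based on the moves of the players other than $i$, and $b^{j,\theta}$ is the expected action of player $j$ in state $\theta$.

\begin{lemma}\label{lem.filter}
The following hold.
\begin{enumerate}
\item[(a)] Under $\bP^{i,\beta}$ and given $\cH^i_t$, the signals $(S^j)_{j\ne i}$ are independent with laws $w^{j,\vartheta}_t$. The processes $B^j-\int b^{j,\vartheta}dt$ for $j\ne i$, $W^i$ and $W^0$ are independent $\bbH^i$-Brownian motions.
\item[(b)] $\bP(\vartheta=\theta,S^i=s\,|\,\cG_t)=p^\theta_tw^{i,\theta}_t(s)$. In $\bbG$, the drift of $B^j$ is $b^{j,\theta}$ under $\bP^\theta$, and is $\ov b^j$ under $\bP$.
\item[(c)] If $\beta$ is $\bbG$-progressive, then $\bP^{i,\beta}(\vartheta=\theta,S^i=s\,|\,\cG_t)=p^{-i,\theta}_tq(s|\theta)$. If $(\beta^s)_s$ is a strategy, $\beta=\beta^{S^i}$, and the $F^{\theta,s}$ are integrable and $\cG_t$-measurable, then
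\begin{equation}\label{split}
\E^{i,\beta}\big[F^{\vartheta,S^i}\big]=\sum_s\E^{i,\beta^s}\Big[\sum_\theta p^{-i,\theta}_tq(s|\theta)F^{\theta,s}\Big].
\end{equation}
\item[(d)] $q_*\le p^\theta/p^{-i,\theta}\le q_*^{-1}$, and $w^{i,\theta}(s)\le q_*^{-2}w^{i,\theta'}(s)$ for all $\theta,\theta',s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\bQ$, the state and the signals are independent of $\cG_T$, and the densities defining our measures are products over the players. Bayes' formula gives the conditional laws in (a)--(c). Summing over the unobserved signals, the density of $\bP^{i,\beta}$ on $\cH^i_t$ is $\mathcal E(\int\beta\cdot dB^i)_t\prod_{j\ne i}\lambda^{j,\vartheta}_t$, and that of $\bP^\theta$ on $\cG_t$ is $\prod_j\lambda^{j,\theta}_t$. Since $d\lambda^{j,\theta}=\lambda^{j,\theta}b^{j,\theta}\cdot dB^j$, Girsanov's theorem gives the drifts. Formula \eqref{split} holds because $\bP^{i,\beta}$ and $\bP^{i,\beta^s}$ agree on $\{S^i=s\}$. Part (d) follows from $q_*\le\lambda^{i,\theta}/\lambda^{i,\theta'}\le q_*^{-1}$.
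\end{proof}

\begin{lemma}\label{lem.info}
For every profile, every $\theta$ and every $\delta\in(0,1)$,
\[
\sum_{j=1}^N\E\int_0^T\mathbf 1_{\{p^\theta_t>\delta\}}\big|b^{j,\theta}_t-\ov b^j_t\big|^2dt\le2+2\log(1/\delta).
\]
\end{lemma}

\begin{proof}
It\^o's formula gives
\begin{equation}\label{belief}
dp^\theta_t=p^\theta_t\sum_j\big(b^{j,\theta}_t-\ov b^j_t\big)\cdot\big(dB^j_t-\ov b^j_tdt\big).
\end{equation}
Let $\psi(y)=\log y$ on $[\delta,1]$, extended to $[0,\delta]$ by its tangent line. Then $\log\delta-1\le\psi\le0$ and $\psi''(y)=-y^{-2}\mathbf 1_{\{y>\delta\}}$. By It\^o's formula, the left-hand side of the claim equals $2\E[\psi(p^\theta_0)-\psi(p^\theta_T)]$.
\end{proof}

The next two lemmas are deterministic. In both, it is crucial that the constant does not depend on the weights $\ell_s$.

\begin{lemma}\label{lem.proj}
Let $U$ be a subspace of $\R^{\cS}$, and let $U^d\subset(\R^d)^{\cS}$ consist of the families whose $d$ coordinates all lie in $U$. For $s\in\cS$, let $\ell_s>0$, and let $K_s$ be symmetric matrices with $M^{-1}I\le K_s\le MI$. Suppose that $\zeta\in U^d$, $\rho\in(\R^d)^{\cS}$ and $e\ge0$ satisfy
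\[
\Big|\sum_s\ell_sK_s(\zeta_s+\rho_s)\cdot\eta_s\Big|\le e\,\big(\min_s\ell_s\big)|\eta|\qquad\text{for all }\eta\in U^d .
\]
Then $|\zeta|\le C(|\rho|+e)$, where $C$ depends only on $U$ and $M$.
\end{lemma}

\begin{proof}
Label $\cS$ so that $\ell_1\ge\ell_2\ge\cdots$, and put $E=|\rho|+e$. There are finitely many labelings, so constants may depend on this one. Suppose that $|\zeta_s|\le CE$ for $s\le k$, which is vacuous when $k=0$.

The restriction of $U$ to the first $k$ coordinates has a linear right inverse on its range. So there is $\eta\in U^d$ with $\eta_s=0$ for $s\le k$ and $|\eta-\zeta|\le CE$. Write $\zeta+\rho=\eta+\rho'$, where $|\rho'|\le CE$, and put $|\eta|_\ell^2=\sum_s\ell_s|\eta_s|^2$. The hypothesis gives
\[
M^{-1}|\eta|_\ell^2\le e\big(\min_s\ell_s\big)|\eta|+M\sum_{s>k}\ell_s|\rho'_s||\eta_s|\le\sqrt{\ell_{k+1}}\,\big(e+M|\rho'|\big)|\eta|_\ell .
\]
As $\sqrt{\ell_{k+1}}\,|\eta_{k+1}|\le|\eta|_\ell$, we get $|\eta_{k+1}|\le CE$, and hence $|\zeta_{k+1}|\le CE$. Conclude by induction on $k$.
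\end{proof}

\begin{lemma}\label{lem.static}
Let Assumption \ref{ass.sig} hold. For $\theta\in\Theta$, let $h^\theta:\R^d\to[0,\infty)$ vanish at a point of $A$ and satisfy $\kappa^{-1}I\le D^2h^\theta\le C_0I$. Let $(p_\theta)$ be a probability vector, and let $\Theta'\subset\Theta$ be such that $p_\theta\le\delta$ for $\theta\notin\Theta'$. Let $\ov a^s$ be the minimizer over $\R^d$ of
\[
h_s:=\sum_\theta p_\theta\,q(s|\theta)h^\theta .
\]
Given $\ell_s>0$ and $\alpha^s\in A$, put $b^\theta=\sum_sq(s|\theta)\ell_s\alpha^s/\sum_sq(s|\theta)\ell_s$. Then for every $\ov b\in A$,
\[
\sum_\theta p_\theta h^\theta(\ov b)\le C\bigg(\max_s|\alpha^s-\ov a^s|+\delta+\frac{\max_s\ell_s}{\min_s\ell_s}\sum_{\theta\in\Theta'}|b^\theta-\ov b|\bigg),
\]
where $C$ depends only on $q$, $\kappa$, $C_0$ and $R$.
\end{lemma}

\begin{proof}
Put $u_\theta=p_\theta Dh^\theta(\ov b)$. We have $|Dh^\theta(\ov b)|\le2RC_0$ and $h^\theta(\ov b)\le\frac\kappa2|Dh^\theta(\ov b)|^2$. So the left-hand side is at most $C\sum_\theta|u_\theta|$, and $|u_\theta|\le C\delta$ for $\theta\notin\Theta'$.

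Let $U$ be the span of the vectors $q(\cdot|\theta)$ with $\theta\in\Theta'$, and set $\zeta_s=\sum_{\theta\in\Theta'}q(s|\theta)u_\theta$, so that $\zeta\in U^d$. Since $Dh_s(\ov a^s)=0$,
\[
\sum_{\theta\in\Theta}q(s|\theta)u_\theta=Dh_s(\ov b)=\Gamma_s(\ov b-\ov a^s),
\]
where $\Gamma_s$ is an average of Hessians of $h_s$, and $q_*\kappa^{-1}I\le\Gamma_s\le C_0I$. Hence
\[
\ov b-\alpha^s=\Gamma_s^{-1}(\zeta_s+\rho_s),\qquad\text{with }|\rho|\le C\big(\max_s|\alpha^s-\ov a^s|+\delta\big).
\]
Any $\eta\in U^d$ can be written $\eta_s=\sum_{\theta\in\Theta'}q(s|\theta)y_\theta$, and $|y|\le C|\eta|$ by Assumption \ref{ass.sig}. By the definition of $b^\theta$,
\[
\sum_s\ell_s(\ov b-\alpha^s)\cdot\eta_s=\sum_{\theta\in\Theta'}\Big(\sum_sq(s|\theta)\ell_s\Big)(\ov b-b^\theta)\cdot y_\theta .
\]
Thus Lemma \ref{lem.proj} applies with $K_s=\Gamma_s^{-1}$ and $e=C\frac{\max_s\ell_s}{\min_s\ell_s}\sum_{\theta\in\Theta'}|b^\theta-\ov b|$. Finally, $\sum_{\theta\in\Theta'}|u_\theta|\le C|\zeta|$, again by Assumption \ref{ass.sig}.
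\end{proof}

\section{The value function of an informed player}\label{sec.value}

Assumption \ref{ass.reg} is in force from now on. The following proposition is proved in the appendix.

\begin{proposition}\label{prop.hjb}
Consider a filtered probability space with the martingale representation property for independent $d$-dimensional Brownian motions $\ov W^0,\dots,\ov W^n$. Let $\sL_t(x,a)$ be a progressive random field, and let $\sG(x)$ be a random field measurable at time $T$. Suppose that they satisfy the bounds of Assumption \ref{ass.reg}(i), and that $\sup_t\E|\sL_t(0,0)|^k+\E|\sG(0)|^k<\infty$ for all $k$. Put $\sH_t(x,z)=\min_{a\in\R^d}\{a\cdot z+\sL_t(x,a)\}$. Then there are a continuous adapted $\sV$-valued process $v$ and progressive $\sV^d$-valued processes $v^j$ such that
\begin{equation}\label{hjb}
dv_t=-\Big(\tfrac12\Delta v_t+\sH_t(\cdot,Dv_t)\Big)dt+\sum_{j=0}^nv^j_t\cdot d\ov W^j_t,\qquad v_T=\sG,
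\end{equation}
and, for all $k\geq1$,
\begin{equation}\label{vbounds}
|Dv|\le\kappa(1+T),\qquad|D^2v|\le C,\qquad\E\bigg[\Big(\sum_{j=0}^n\int_0^T\|v^j_t\|^2dt\Big)^k\bigg]\le C_k .
\end{equation}
The constants depend only on $d$, $T$ and the assumed bounds, and not on $n$.
\end{proposition}

To such a solution we associate the \emph{instantaneous regret}
\[
h_t(x,a)=\sL_t(x,a)+a\cdot Dv_t(x)-\sH_t(x,Dv_t(x)) .
\]
Its minimum over $a\in\R^d$ is zero. It satisfies $\kappa^{-1}I\le D_{aa}h\le CI$ and $|D_ah_t(x,0)|\le\kappa(T+2)$. Since $R\ge\kappa^2(T+2)$, it follows that
\begin{equation}\label{interior}
\text{every positive combination of instantaneous regrets attains its minimum over $\R^d$ in $A$.}
\end{equation}

\subsection{The $N$-player game}
Fix a profile $\balpha$ and a state $\theta$. For $\bm s\in\cS^N$, write $\balpha^{\bm s}=(\alpha^{j,s^j})_j$, and define
\begin{align*}
\sL^\theta_t(x,a)&=\sum_{\bm s\in\cS^N}\Big(\prod_jw^{j,\theta}_t(s^j)\Big)L\big(x+\sigma_0W^0_t,a,m^N_{\bX_t,\balpha^{\bm s}_t},\theta\big),\\
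\sG^\theta(x)&=G\big(x+\sigma_0W^0_T,m^N_{\bX_T},\theta\big).
\end{align*}
We apply Proposition \ref{prop.hjb} to these fields under $\bP^\theta$, in the filtration $\bbG$, with $\ov W^0=W^0$ and $\ov W^j=B^j-\int b^{j,\theta}dt$. The moment bounds hold uniformly in $N$ by Assumption \ref{ass.reg}(ii). Denote the resulting objects by $v^\theta$, $v^{\theta,j}$ and $h^\theta$. Put
\[
V_i=\E\big[v^\vartheta_0(\xi^i)\big],\qquad\chi_i^2=\E\int_0^T\|v^{\vartheta,i}_t\|^2dt .
\]
The number $\chi_i$ measures the influence of player $i$. By \eqref{vbounds},
\begin{equation}\label{pivotal}
\sum_{i=1}^N\chi_i^2\le C .
\end{equation}

\begin{lemma}\label{lem.identity}
Let $\beta,\beta'\in\cA^i$, and let $\wh X'=X'-\sigma_0W^0$, with $X'$ as in \eqref{informed}. Then, up to an error of size at most $C/N$,
\begin{equation}\label{identity}
\cJ^i(\beta,\beta')=V_i+\E^{i,\beta}\int_0^T\Big(h^\vartheta_t(\wh X'_t,\beta'_t)+v^{\vartheta,i}_t(\wh X'_t)\cdot\big(\beta_t-b^{i,\vartheta}_t\big)+\dv v^{\vartheta,i}_t(\wh X'_t)\Big)dt .
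\end{equation}
In particular,
\begin{equation}\label{lower}
\cJ^i(\beta,\beta')\ge V_i-C\chi_i-C/N .
\end{equation}
\end{lemma}

\begin{proof}
The pair $(\wh X'_t,\beta'_t)$ is $\cH^i_t$-measurable. Conditioning on $\cH^i_t$, and using Lemma \ref{lem.filter}(a) and \eqref{loo}, we find that $\cJ^i(\beta,\beta')$ is within $C/N$ of
\[
\E^{i,\beta}\bigg[\int_0^T\sL^\vartheta_t(\wh X'_t,\beta'_t)dt+\sG^\vartheta(\wh X'_T)\bigg].
\]
Under $\bP^{i,\beta}$ we have $d\wh X'=\beta'dt+dW^i$. In the filtration $\bbH^i$, the integrators in \eqref{hjb} with $j\ne i$ remain Brownian motions, while $d\ov W^i=dW^i+(\beta-b^{i,\vartheta})dt$. By the It\^o--Wentzell formula, the drift of $v^\vartheta_t(\wh X'_t)$ is
\[
-\sH^\vartheta_t(\cdot,Dv^\vartheta_t)+\beta'_t\cdot Dv^\vartheta_t+v^{\vartheta,i}_t\cdot(\beta_t-b^{i,\vartheta}_t)+\dv v^{\vartheta,i}_t,
\]
evaluated at $\wh X'_t$. All our measures agree at time zero, so \eqref{identity} follows. For \eqref{lower}, use $h^\vartheta\ge0$. The other two terms are bounded by \eqref{sobolev} and \eqref{holder}, since $|\wh X'-\wh X^i|\le2RT$.
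\end{proof}

\subsection{The mean field game}

\begin{lemma}\label{lem.verif}
Let $\mu^\theta$ be an MFE. There is an $A$-valued feedback $a^\theta_t(x)$, adapted to $W^0$ and uniformly Lipschitz in $x$, such that the equilibrium control is $a^\theta_t(X_t-\sigma_0W^0_t)$. Moreover, let $\beta$ be $A$-valued and progressive for any filtration in which $\xi$ is initially known and $(W,W^0)$ is a Brownian motion. Then the cost of $\beta$ against $\mu^\theta$ exceeds the equilibrium cost by at least
\[
\frac1{2\kappa}\E\int_0^T\big|\beta_t-a^\theta_t(\wh X^\beta_t)\big|^2dt,\qquad\text{where }\wh X^\beta_t=\xi+\int_0^t\beta_rdr+W_t .
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop.hjb} in the filtration of $W^0$ to the fields $L(x+\sigma_0W^0_t,a,\mu^\theta_t,\theta)$ and $G(x+\sigma_0W^0_T,\mu^{\theta,x}_T,\theta)$. Let $a^\theta_t(x)$ be the minimizer of $h_t(x,\cdot)$. It lies in $A$ by \eqref{interior}, and it is Lipschitz in $x$ by \eqref{vbounds}. Since $W$ and $W^0$ are independent, the It\^o--Wentzell formula shows that the cost of $\beta$ is $\E v_0(\xi)+\E\int_0^Th_t(\wh X^\beta_t,\beta_t)dt$. The Lipschitz feedback $a^\theta$ defines an admissible control for which the last term vanishes. Both claims now follow from the strong convexity of $h$.
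\end{proof}

\section{The regret system and the value of information}\label{sec.regret}

\begin{proof}[Proof of Theorem \ref{thm.expost}]
Let $\balpha$ be an $\eps$-Nash equilibrium, and fix a player $i$.

\medskip
\noindent\emph{Step 1: one control problem for each signal.} For $s\in\cS$, define
\begin{align*}
h^s_t(a)&=\sum_\theta p^{-i,\theta}_tq(s|\theta)\,h^\theta_t(\wh X^i_t,a),\\
\phi^s_t(a)&=h^s_t(a)+\sum_\theta p^{-i,\theta}_tq(s|\theta)\Big(v^{\theta,i}_t(\wh X^i_t)\cdot(a-b^{i,\theta}_t)+\dv v^{\theta,i}_t(\wh X^i_t)\Big).
\end{align*}
Both functions are strongly convex in $a$, with modulus $q_*/\kappa$. Their difference is affine in $a$. Its slope, and its values on $A$, are bounded by $C\varpi_t$, where
\[
\varpi_t=\sum_\theta p^{-i,\theta}_t\big(|v^{\theta,i}_t|+|Dv^{\theta,i}_t|\big)(\wh X^i_t).
\]
For an $A$-valued $\bbG$-progressive process $\beta$, put $I^s(\beta)=\E^{i,\beta}\int_0^T\phi^s_t(\beta_t)dt$. By Lemma \ref{lem.identity} and \eqref{split}, every strategy $(\beta^s)_s$ of player $i$, with control $\beta=\beta^{S^i}$, satisfies
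\begin{equation}\label{types}
\Big|\cJ^i(\beta,\beta)-V_i-\sum_sI^s(\beta^s)\Big|\le C/N .
\end{equation}

\medskip
\noindent\emph{Step 2: the backward equations.} We work under $\bP^{i,0}$, in the filtration $\bbG$, where $B^i$ is a Brownian motion. For each $s$, consider
\begin{equation}\label{bsde}
Y^s_t=\E^{i,0}\bigg[\int_t^Tf^s_rdr\,\bigg|\,\cG_t\bigg],\qquad f^s_t=\min_{a\in A}\big\{\phi^s_t(a)+a\cdot Z^s_t\big\},\qquad Z^s=\frac{d\langle Y^s,B^i\rangle}{dt}.
\end{equation}
The driver is $R$-Lipschitz in $Z^s$, and $\int_0^T\sup_A|\phi^s_t|^2dt$ is integrable. By the standard theory of Lipschitz backward SDEs \cite{EPQ97}, there is a unique square-integrable solution. Let $\wh\alpha^s_t$ be the minimizer in \eqref{bsde}.

For $\bbG$-progressive $\beta$, the drift of $Y^s$ under $\bP^{i,\beta}$ is $-f^s+\beta\cdot Z^s$. Therefore
\[
I^s(\beta)-\E Y^s_0=\E^{i,\beta}\int_0^T\big(\phi^s_t(\beta_t)+\beta_t\cdot Z^s_t-f^s_t\big)dt\ge\frac{q_*}{2\kappa}\,\E^{i,\beta}\int_0^T|\beta_t-\wh\alpha^s_t|^2dt,
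\]
and $I^s(\wh\alpha^s)=\E Y^s_0$. The family $(\wh\alpha^s)_s$ is a strategy. Testing the equilibrium property against it and using \eqref{types}, we get
\begin{gather}
\cJ^i(\balpha)\le V_i+\sum_s\E Y^s_0+\eps+C/N,\label{upper}\\
\sum_s\E^{i,\alpha^{i,s}}\int_0^T|\alpha^{i,s}_t-\wh\alpha^s_t|^2dt\le C(\eps+1/N).\label{nearopt}
\end{gather}

\medskip
\noindent\emph{Step 3: a linear bound on the drivers.} Let $\ov a^s_t$ be the minimizer of $h^s_t$ over $\R^d$, which lies in $A$ by \eqref{interior}. The function minimized by $\wh\alpha^s_t$ differs from $h^s_t$ by an affine function whose slope is at most $|Z^s_t|+C\varpi_t$. By strong convexity,
\begin{equation}\label{distortion}
|\wh\alpha^s_t-\ov a^s_t|\le C\big(|Z^s_t|+\varpi_t\big).
\end{equation}
Put $\delta=N^{-1/2}$ and
\[
K_t=\frac{\max_s\ell^{i,s}_t}{\min_s\ell^{i,s}_t},\qquad\iota^i_t=\sum_\theta\mathbf 1_{\{p^\theta_t>\delta\}}\big|b^{i,\theta}_t-\ov b^i_t\big| .
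\]
At each $(t,\omega)$, apply Lemma \ref{lem.static} to the functions $h^\theta_t(\wh X^i_t,\cdot)$, the vector $p^{-i}_t$, the weights $\ell^{i,s}_t$, the actions $\alpha^{i,s}_t$, the point $\ov b^i_t$ and the set $\Theta'=\{\theta:p^\theta_t>\delta\}$. Outside $\Theta'$ we have $p^{-i,\theta}_t\le\delta/q_*$, by Lemma \ref{lem.filter}(d). We obtain, for every $s$,
\[
0\le\min_Ah^s_t\le h^s_t(\ov b^i_t)\le C\Big(\max_{s'}|\alpha^{i,s'}_t-\ov a^{s'}_t|+\delta+K_t\iota^i_t\Big).
\]
On the other hand, $|f^s_t-\min_Ah^s_t|\le R|Z^s_t|+C\varpi_t$. Together with \eqref{distortion}, this shows that the vectors $f=(f^s)_s$ and $Z=(Z^s)_s$ satisfy
\begin{equation}\label{linear}
|f_t|\le C|Z_t|+Cg_t,\qquad g_t:=\varpi_t+\delta+K_t\iota^i_t+\sum_s|\alpha^{i,s}_t-\wh\alpha^s_t| ,
\end{equation}
with a deterministic constant $C$. Lemma \ref{lem.bsde} now gives
\begin{equation}\label{Ybound}
\sum_s|\E Y^s_0|\le C\Big\|\int_0^Tg_t\,dt\Big\|_{L^{3/2}(\bP^{i,0})} .
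\end{equation}

\medskip
\noindent\emph{Step 4: the source terms.} By \eqref{sobolev} and Lemma \ref{lem.filter}(d),
\[
\varpi_t\le C\langle\wh X^i_t\rangle^{d+3}\Big(\sum_\theta p^\theta_t\|v^{\theta,i}_t\|^2\Big)^{1/2},\qquad\text{and}\qquad\E\int_0^T\sum_\theta p^\theta_t\|v^{\theta,i}_t\|^2dt=\chi_i^2 .
\]
Put $\eta_i^2=\E\int_0^T(\iota^i_t)^2dt$. We apply \eqref{holder} to each term of $g$, using \eqref{nearopt} for the last one. This bounds the right-hand side of \eqref{Ybound} by $C(\chi_i+\eta_i+N^{-1/2}+\sqrt\eps)$. With \eqref{upper} and \eqref{lower}, we conclude that
\[
\cJ^i(\balpha)-\inf_{\beta,\beta'\in\cA^i}\cJ^i(\beta,\beta')\le C\big(\chi_i+\eta_i+N^{-1/2}+\sqrt\eps\big).
\]
By \eqref{pivotal} and Lemma \ref{lem.info}, $\sum_i(\chi_i^2+\eta_i^2)\le C\log N$. Averaging over $i$ and applying the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Closed-loop convergence}\label{sec.conv}

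Under (D) we need a dimension-free sampling estimate. Estimates of this kind are well known (see \cite{DLR19}), and we include the short proof.

\begin{lemma}\label{lem.sample}
Let $F$ be a function on $\cP_2(\R^k)$ whose flat derivative $F'(\nu,y)$ is Lipschitz in $(\nu,y)$. If $Z_1,\dots,Z_n$ are i.i.d.\ with law $\nu$, then
\[
\E\Big|F\Big(\frac1n\sum_j\delta_{Z_j}\Big)-F(\nu)\Big|\le Cn^{-1/2}\Big(\int|y|^2d\nu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\nu_l=\frac1n\sum_{j\le l}\delta_{Z_j}+\frac{n-l}n\nu$ and $\rho_l=\int|Z_l-y|\,\nu(dy)$. Since $\bd_1(\nu_l,\nu_{l-1})\le\rho_l/n$,
\[
F(\nu_l)-F(\nu_{l-1})=\frac1n\int F'(\nu_{l-1},y)\,(\delta_{Z_l}-\nu)(dy)+O(\rho_l/n^2).
\]
The first term is a martingale increment bounded by $C\rho_l/n$. Sum over $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We work under $\bP$. Let $\mu=\mu^\vartheta$, let $\mu^N_t=m^N_{\bX_t,\balpha_t}$, and let $\ov\mu^N_t$ be the empirical measure of the pairs $(X^{\mf,j}_t,\alpha^{\mf,j}_t)$. Given $(\vartheta,W^0)$, these pairs are i.i.d.\ with law $\mu_t$. For a control $\beta$ and a flow $\nu$, put $X^\beta_t=\xi^i+\int_0^t\beta_rdr+W^i_t+\sigma_0W^0_t$ and
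\[
\cC^i(\beta,\nu)=\int_0^TL(X^\beta_t,\beta_t,\nu_t,\vartheta)dt+G(X^\beta_T,\nu^x_T,\vartheta).
\]
Theorem \ref{thm.expost} and \eqref{loo} give
\begin{equation}\label{olnash}
\frac1N\sum_i\E\big[\cC^i(\alpha^i,\mu^N)-\cC^i(\beta^i,\mu^N)\big]\le Cr(N,\eps)\qquad\text{for all }\beta^i\in\cA^i .
\end{equation}
The process $W^i=B^i-\int\alpha^idt$ is $\bbH^i$-adapted, so $\alpha^{\mf,i}\in\cA^i$. Set
\[
\gamma^i=\alpha^i-\alpha^{\mf,i},\qquad E=\frac1N\sum_i\E\int_0^T|\gamma^i_t|^2dt .
\]
Since $X^i_t-X^{\mf,i}_t=\int_0^t\gamma^i_rdr$, it suffices to show that $E\le Cr(N,\eps)$.

\medskip
\noindent\emph{Case (D).} Let $\cD^i(\beta,\nu)$ be the derivative of $\cC^i(\cdot,\nu)$ at $\beta$ in the direction $\gamma^i$. Apply the inequalities in (D) to empirical measures, for each $\omega$ and $t$, and use $|\int_0^t\gamma^i_rdr|^2\le t\int_0^T|\gamma^i_r|^2dr$. This gives
\begin{equation}\label{mono}
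C_{\dis}E\le\frac1N\sum_i\E\big[\cD^i(\alpha^i,\mu^N)-\cD^i(\alpha^{\mf,i},\ov\mu^N)\big].
\end{equation}
For $\lambda\in(0,1]$, take $\beta^i=\alpha^i-\lambda\gamma^i$ in \eqref{olnash}. The second derivatives of $L$ and $G$ in $(x,a)$ are bounded, so Taylor's formula gives
\[
\frac1N\sum_i\E\,\cD^i(\alpha^i,\mu^N)\le\frac C\lambda\,r(N,\eps)+C\lambda E .
\]
By Lemma \ref{lem.verif}, $\alpha^{\mf,i}$ is optimal against $\mu$ among all $A$-valued $\bbF$-progressive controls. Hence $\E\,\cD^i(\alpha^{\mf,i},\mu)\ge0$. We now use \eqref{loo}, the bound $|\gamma^i|\le2R$, and Lemma \ref{lem.sample} applied to the players $j\ne i$, conditionally on $(\vartheta,W^0,\xi^i,W^i)$. They give
\[
\E\big|\cD^i(\alpha^{\mf,i},\ov\mu^N)-\cD^i(\alpha^{\mf,i},\mu)\big|\le CN^{-1/2}.
\]
Insert these three estimates in \eqref{mono}, and choose $\lambda$ so that $C\lambda\le C_{\dis}/2$.

\medskip
\noindent\emph{Case (LL).} Put $E'=\frac1N\sum_i\E\int_0^T|\alpha^i_t-a^\vartheta_t(\wh X^i_t)|^2dt$. As the feedback is Lipschitz, Gr\"onwall's inequality gives $E\le CE'$. Write $\Lambda_t=L(\cdot,\mu^N_t,\vartheta)-L(\cdot,\mu_t,\vartheta)$ and $\Gamma=G(\cdot,\mu^{N,x}_T,\vartheta)-G(\cdot,\mu^x_T,\vartheta)$. Combining Lemma \ref{lem.verif} with \eqref{olnash} for $\beta^i=\alpha^{\mf,i}$, we get
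\[
\frac{E'}{2\kappa}\le Cr(N,\eps)-\E\bigg[\int_0^T\!\!\int\Lambda_t\,d(\mu^N_t-\ov\mu^N_t)\,dt+\int\Gamma\,d(\mu^{N,x}_T-\ov\mu^{N,x}_T)\bigg].
\]
If $\ov\mu^N$ is replaced by $\mu$, the bracket is nonnegative by (LL). It remains to bound the error in this replacement. Assumption \ref{ass.reg} gives $\E\|\Lambda_t\|^2_{\sV_{2d}}\le C$. By \eqref{sobolev}, the Dirac mass at $z$ has norm at most $C\langle z\rangle^{2d+3}$ in the dual Hilbert space $\sV_{2d}'$. Conditional independence then gives $\E\|\ov\mu^N_t-\mu_t\|^2_{\sV'_{2d}}\le C/N$. The term with $\Gamma$ is treated in the same way, using $\sV_d$. So the error is at most $CN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.exist}]
The laws $q(\cdot|\theta)$ are distinct, so we can choose $\psi:\cS\to A$ such that the points $\ov\psi(\theta)=\sum_sq(s|\theta)\psi(s)$ are distinct. Let $\tau=N^{-1/2}$, with $N$ so large that $\tau<T$. On $[0,\tau]$, player $j$ plays $\psi(S^j)$. Let $\wh\vartheta$ be a state for which $\ov\psi(\wh\vartheta)$ is closest to $\frac1{N\tau}\sum_jB^j_\tau$. After time $\tau$, player $j$ plays $a^{\wh\vartheta}_t(\wh X^j_t)$, with the feedback of Lemma \ref{lem.verif}.

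Suppose that player $i$ uses an arbitrary strategy. The mean square distance between $\frac1{N\tau}\sum_jB^j_\tau$ and $\ov\psi(\vartheta)$ is at most $C/(N\tau)$. Hence $\wh\vartheta\ne\vartheta$ with probability at most $CN^{-1/2}$. On $\{\wh\vartheta=\vartheta\}$, Gr\"onwall's inequality shows that every player $j$ who follows the rule has
\[
|X^j_t-X^{\mf,j}_t|+|\alpha^j_t-\alpha^{\mf,j}_t|\le C\tau\qquad\text{for a.e. }t\ge\tau .
\]
The left-hand side is always bounded by a constant. By the conditional law of large numbers and Assumption \ref{ass.reg}(ii), replacing the empirical measure of the others by $\mu^\vartheta$ changes the cost of player $i$ by $o(1)$, uniformly over that player's strategies. By Lemma \ref{lem.verif}, every strategy then costs at least the mean field equilibrium cost minus $o(1)$. The prescribed strategy costs at most that amount plus $o(1)$.
\end{proof}

\section{Sharpness}\label{sec.sharp}

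\begin{proof}[Proof of Theorem \ref{thm.sharp}(a) and (b)]
If Assumption \ref{ass.sig} fails, there is $y\not\equiv0$ with $|y|\le1$ and $\sum_\theta\pi(\theta)q(s|\theta)y(\theta)=0$ for all $s$. This means that $\E[y(\vartheta)|S^i]=0$. Suppose that the players $j\ne i$ play $0$. Whatever strategy player $i$ uses, the public history is independent of $\vartheta$ given $S^i$. The cost of a control $\beta$ is therefore $\frac12\E\int_0^T(|\beta_t|^2+|y(\vartheta)|^2)dt$, which is smallest for $\beta=0$. This proves (a).

In (b), the noises are independent of $(\vartheta,S^i)$, so $\E[y(\vartheta)|S^i]$ is the unique minimizer of the cost. Since $q_*>0$, every state has positive probability given $S^i$. So this minimizer differs from $y(\vartheta)$ with positive probability unless $y$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(c)]
Here $v^\theta=0$, $h^\theta(a)=\frac12(a-\theta)^2$ and $\varpi=0$, and \eqref{types} holds without error. Put
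\[
\varrho=p^0p^1,\qquad\Xi=\log(p^1/p^0),\qquad g^j=b^{j,1}-b^{j,0}.
\]
For player $i$, the minimizer $\ov a^s_t$ of Section \ref{sec.regret} equals $\bP(\vartheta=1|\cG_t,S^i=s)$. By Lemma \ref{lem.filter}(d), its odds differ from $e^{\Xi_t}$ by a bounded factor. Therefore
\begin{equation}\label{odds}
c\varrho\le\ov a^s(1-\ov a^s)\le C\varrho,\qquad\ov a^1-\ov a^0\ge c\varrho,\qquad|\ov a^s-p^1|\le C\varrho .
\end{equation}
Also $\phi^s(a)=\frac12\Lambda^s(a-\ov a^s)^2+\rho^s$, where $\Lambda^s=\sum_\theta p^{-i,\theta}q(s|\theta)\in[\frac14,1]$ and $0\le\rho^s\le C\varrho$.

\medskip
\noindent\emph{The lower bound.} Let $\balpha$ be a $K/N$-Nash equilibrium. The process $Y^s$ in \eqref{bsde} is the smallest conditional cost from time $t$ on, so it is nonnegative. One available control is to play, from time $t$ on, the state that is most likely under $p_t$. By Lemma \ref{lem.filter}(c), $p^{-i}$ is a martingale under the corresponding measure. This gives $0\le Y^s_t\le C\varrho_t$.

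Fix $M\ge1$ and define
\[
\tau=\inf\big\{t:|\Xi_t|\ge\tfrac12\log N+M\big\}\wedge T,\qquad\tau'=\inf\big\{t\ge\tau:|\Xi_t-\Xi_\tau|\ge M\big\}\wedge T .
\]
On $\{\tau<T\}$ we have $\varrho\le N^{-1/2}$ throughout $[\tau,\tau']$. There $Y^s\le CN^{-1/2}$ and $|f^s|\le CN^{-1/2}+R|Z^s|$. It\^o's formula for $(Y^s)^2$ under $\bP^{i,\alpha^{i,s}}$ gives
\[
\E^{i,\alpha^{i,s}}\int_\tau^{\tau'}|Z^s_t|^2dt\le\frac CN+\frac C{\sqrt N}\,\E^{i,\alpha^{i,s}}\int_\tau^{\tau'}|Z^s_t|dt .
\]
So the left-hand side is at most $C/N$, with $C$ independent of $M$. By \eqref{split}, \eqref{nearopt}, \eqref{distortion} and \eqref{odds},
\[
\E\int_\tau^{\tau'}|\alpha^i_t-p^1_t|^2dt\le C(1+K)/N .
\]
Lemma \ref{lem.filter}(b) and (d) give $|g^i_t|^2\le C\,\E[|\alpha^i_t-p^1_t|^2\,|\,\cG_t]$. Summing over the players,
\[
J:=\E\int_\tau^{\tau'}\sum_j|g^j_t|^2dt\le C(1+K).
\]
By \eqref{belief},
\[
d\Xi=\big(p^1-\tfrac12\big)\sum_j|g^j|^2dt+\sum_jg^j\big(dB^j-\ov b^jdt\big).
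\]
Hence $\E\sup_{\tau\le t\le\tau'}|\Xi_t-\Xi_\tau|\le\frac12J+2\sqrt J$. We can thus choose $M$, depending only on $K$ and the data, so that this supremum is less than $M$ with probability at least $1/2$. On that event, $|\Xi_t|\le\frac12\log N+2M$ for all $t$, and so $\varrho_t\ge\frac14e^{-2M}N^{-1/2}$. Finally, \eqref{odds} gives
\[
\E|\alpha^i_t-\vartheta|^2\ge\E\big[\mathrm{Var}(\vartheta\,|\,\cG_t,S^i)\big]\ge c\,\E\varrho_t\ge c_KN^{-1/2}.
\]

\medskip
\noindent\emph{Existence.} Let every player act myopically, that is, $\alpha^{i,s}=\ov a^s$. This is a bounded Lipschitz function of the processes $\log\ell^{j,s'}$. These processes therefore solve a Lipschitz SDE under $\bQ$, and the profile is well defined.

Put $F=\int_0^T\rho^s_tdt$. The relative entropy of $\bP^{i,\beta}$ with respect to $\bP^{i,\alpha^{i,s}}$ is $\frac12\E^{i,\beta}\int_0^T|\beta_t-\alpha^{i,s}_t|^2dt$. The Gibbs variational principle and the inequality $e^{-x}\le1-x+x^2/2$, for $x\ge0$, give
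\[
I^s(\beta)\ge-\tfrac14\log\E^{i,\alpha^{i,s}}\big[e^{-4F}\big]\ge I^s(\alpha^{i,s})-2\,\E^{i,\alpha^{i,s}}[F^2].
\]
By \eqref{split}, $\bP^{i,\alpha^{i,s}}\le4\bP$ on $\cG_T$. So no player can gain more than $C\,\E[(\int_0^T\varrho_tdt)^2]$. It remains to bound this expectation by $C/N$.

Let $k^j=\log(\ell^{j,1}/\ell^{j,0})$. A direct computation and \eqref{odds} give
\[
g^j=\frac{8e^{k^j}}{(3e^{k^j}+1)(e^{k^j}+3)}\,(\alpha^{j,1}-\alpha^{j,0})\ge c\,e^{-|k^j|}\varrho .
\]
Under $\bP$, the process $k^j$ is within $2T$ of $M^j=\int(\alpha^{j,1}-\alpha^{j,0})dW^j$. Moreover,
\[
\frac1N\sum_j(M^j_t)^2\le T+\frac2N\sum_j\int_0^tM^jdM^j ,
\]
and the last martingale has second moment at most $C/N$, by orthogonality. By Doob's inequality, there is $C_1$ such that the $\bbG$-stopping time
\[
\sigma=\inf\Big\{t:\frac1N\sum_j(k^j_t)^2\ge C_1\Big\}\wedge T
\]
satisfies $\bP(\sigma<T)\le C/N$. Before $\sigma$, at least half of the players have $|k^j|^2\le2C_1$. Then \eqref{belief} gives
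\[
d\langle p^1\rangle=\varrho^2\sum_j|g^j|^2dt\ge cN\varrho^4dt .
\]

Let $\delta=N^{-1/2}$, and let $\psi$ solve $\psi''(y)=-(y(1-y))^{-3}\mathbf 1_{\{y(1-y)>\delta\}}$ with $\psi(0)=\psi(1)=0$. The Green function of the unit interval is at most $y(1-y)$, so $0\le\psi\le C/\delta$. It\^o's formula for $\psi(p^1)$ gives
\[
\E\bigg[\int_{t\wedge\sigma}^\sigma\varrho_r\,dr\,\bigg|\,\cG_t\bigg]\le T\delta+\frac C{N\delta}\le CN^{-1/2}\qquad\text{for all }t .
\]
Consequently,
\[
\E\bigg[\Big(\int_0^\sigma\varrho_tdt\Big)^2\bigg]=2\,\E\int_0^\sigma\varrho_t\,\E\bigg[\int_t^\sigma\varrho_rdr\,\bigg|\,\cG_t\bigg]dt\le\frac CN .
\]
The event $\{\sigma<T\}$ contributes at most $C/N$ as well.
\end{proof}

\appendix

\section{Well-posedness of the informed problems}

\begin{proof}[Proof of Proposition \ref{prop.hjb}]
By the implicit function theorem and Assumption \ref{ass.reg}(i), $\sH$ is smooth and $|D_x\sH|\le\kappa$. Its derivatives of positive order are bounded when $z$ is bounded. Let $\chi:\R^d\to\R^d$ be smooth and compactly supported, with $\chi(z)=z$ for $|z|\le\kappa(1+T)$. We first solve the equation with $\widetilde\sH_t(x,z)=\sH_t(x,\chi(z))$, all of whose derivatives of positive order are bounded.

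Let $P_t$ be the semigroup generated by $\frac12\Delta$. Set $u^0=0$ and
\[
u^{k+1}_t=\E_t\bigg[P_{T-t}\sG+\int_t^TP_{r-t}\widetilde\sH_r(\cdot,Du^k_r)\,dr\bigg],
\]
where $\E_t$ is the optional projection for $\sV$-valued processes. Uniform bounds on derivatives define closed convex subsets of $\sV$, so $\E_t$ preserves them. We use the estimate $\|DP_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$, and below $\|\cdot\|_\infty$ is the essential supremum over $(\omega,x)$.

The function $\widetilde\sH_r(\cdot,Du^k_r)$ is the sum of the $\kappa$-Lipschitz function $\widetilde\sH_r(\cdot,0)$ and a bounded function. Hence $Du^k$ is bounded uniformly in $k$. Let $j\ge2$, and suppose that the derivatives of orders $1,\dots,j-1$ are bounded uniformly in $k$. The derivative $D^{j-1}[\widetilde\sH(\cdot,Du^k)]$ is affine in $D^ju^k$, with bounded coefficients. Therefore
\[
\|D^ju^{k+1}_t\|_\infty\le C+C\int_t^T(r-t)^{-1/2}\|D^ju^k_r\|_\infty dr .
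\]
Multiplying by $e^{-\lambda(T-t)}$, with $\lambda$ large, bounds $D^ju^k$ uniformly in $k$. In the same way,
\[
\|Du^{k+1}_t-Du^k_t\|_\infty\le C\int_t^T(r-t)^{-1/2}\|Du^k_r-Du^{k-1}_r\|_\infty dr .
\]
So $Du^k$ converges uniformly, and then so does $u^k$. The limit $v$ has bounded derivatives of every positive order, and it is a fixed point of the iteration.

Differentiating the expression inside $\E_t$ in time shows that $v_t=\E_t[\sG+\int_t^TF_rdr]$, where $F=\frac12\Delta v+\widetilde\sH(\cdot,Dv)$. The $\sV$-norm of $\sG+\int_0^TF_rdr$ is at most $C(1+|\sG(0)|+\int_0^T|\sL_r(0,0)|dr)$. Martingale representation, applied in an orthonormal basis of $\sV$, gives \eqref{hjb} with $\widetilde\sH$ in place of $\sH$. The Burkholder--Davis--Gundy inequality in $\sV$ gives the last bound in \eqref{vbounds}.

To remove the truncation, fix $(t,x)$, enlarge the space by an independent Brownian motion $\widetilde W$, and solve
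\[
dX_r=D_z\widetilde\sH_r(X_r,Dv_r(X_r))dr+d\widetilde W_r,\qquad X_t=x .
\]
By the It\^o--Wentzell formula, $Dv_r(X_r)$ has drift $-D_x\widetilde\sH_r(X_r,Dv_r(X_r))$, which is bounded by $\kappa$. Its terminal value is also bounded by $\kappa$. Thus $|Dv_t(x)|\le\kappa(1+T)$, and $\widetilde\sH=\sH$ along the solution.
\end{proof}

\begin{proposition}\label{prop.mfe}
Under Assumption \ref{ass.reg} and (D), there is an MFE for each $\theta$.
\end{proposition}

\begin{proof}
On the Hilbert space of square-integrable controls, progressive for $(\xi,W,W^0)$, define an operator $\mathcal M$ by
\[
\langle\mathcal M(\alpha),\beta\rangle=\E\bigg[\int_0^T\Big(D_xL\cdot\int_0^t\beta_rdr+D_aL\cdot\beta_t\Big)dt+D_xG\cdot\int_0^T\beta_rdr\bigg].
\]
The derivatives are evaluated along $(X^\alpha,\alpha)$ and its conditional law given $W^0$. This operator is Lipschitz. Applying (D) conditionally on $W^0$ shows that it is strongly monotone, with constant $C_{\dis}$. Let $\Pi$ be the projection onto the $A$-valued controls. For small $\eta>0$, the map $\alpha\mapsto\Pi(\alpha-\eta\mathcal M(\alpha))$ is a contraction. Its fixed point satisfies $\langle\mathcal M(\alpha),\beta-\alpha\rangle\ge0$ for all $A$-valued $\beta$. This is the first-order condition for $\alpha$ against its own flow of conditional laws.

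To see that this condition is sufficient, we argue as in \cite{MM24}. In (D), take $Z$ and $\ov Z$ equal to fixed points $z$ and $\ov z$ on an event of probability $t$, and equal to a common variable with conditional law $\mu$ off that event. Divide by $t$ and let $t\to0$. The resulting inequalities are those of (D), for deterministic points and a frozen measure. Since $C_{\dis}>0$, they imply that the cost against a fixed flow is convex in the control. So $\alpha$ is optimal.
\end{proof}

\end{document}
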